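\documentclass[10pt,leqno]{article}
\usepackage{amsmath,amssymb,latexsym}

\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sa}{\mathbb{S}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ch}{\mathcal{C}}
\newcommand{\Hh}{\mathcal{H}}
\newcommand{\Xh}{\mathcal{X}}
\newcommand{\oF}{\overline{F}}
\newcommand{\tB}{\tilde{B}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\alg}{\mathrm{alg}}
\newcommand{\cd}{\mathrm{cd}\,}
\newcommand{\et}{\mathrm{\acute{e}t}}
\newcommand{\per}{\mathrm{per}}
\newcommand{\sol}{\mathrm{sol}}
\newcommand{\silo}{\stackrel{\sim}{\rightarrow}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newenvironment{rem}{\medskip\noindent{\bf Remark}}{\medskip}
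\newenvironment{exmp}{\medskip\noindent{\bf Example}}{\medskip}
\newenvironment{proof}{\noindent{\bf Proof}}{\mbox{}\hspace*{\fill}$\Box$\medskip}

\begin{document}
\title{The Kucharczyk--Scholze spaces of fields with free Galois group}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Let $F$ be a field of characteristic zero which contains the group $\mu$ of all roots of unity, and let $G_F$ be its absolute Galois group. Kucharczyk and Scholze \cite{KS} attach to $F$ a compact connected Hausdorff space $X_F$ whose connected finite coverings correspond to the finite extensions of $F$. Since every group is the fundamental group of some space, they raise the question what $X_F$ adds to $G_F$. They point to two structures. The sheaf cohomology of $X_F$ is an integral form of Galois cohomology, with $H^1(X_F,\Z)=F^\times/\mu$, and the classical fundamental group $\pi_1(X_F)$ maps to $G_F$. For $F=\Q(\mu)$ they show that $\pi_1(X_F)$ is a proper dense subgroup of $G_F$ and a projective limit of virtually abelian groups. Deninger and Wibmer \cite{DW} later computed the pro-algebraic fundamental group of $X_F$. As far as I know, it has remained open what the space $X_F$ and the group $\pi_1(X_F)$ are for $\Q(\mu)$ or for the function field of a curve, and whether they remember anything about such a field beyond $G_F$.

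In this note we answer these questions for curves over countable fields, and for $\Q(\mu)$ we reduce them exactly to a classical conjecture about $G_F$ alone. Let $\Phi_n$ be the free group on $n$ generators and let $R$ run through its normal subgroups of finite index. The group $\Phi_n/[R,R]$ is the fundamental group of a closed flat manifold $M_{n,R}$, and we set
\begin{equation}\label{eq:1}
\Xh=\varprojlim_{n,R}M_{n,R}\; ,\qquad \Pi=\pi_1(\Xh)=\varprojlim_{n,R}\Phi_n/[R,R]\; .
\end{equation}
We prove that $X_F$ is homeomorphic to $\Xh$ if and only if $G_F$ is free of countably infinite rank and $E^\times/\mu$ is a free abelian group for all finite extensions $E$ of $F$.

Let $\Sa$ be the solenoid dual to $\Q$. For the function field $F$ of any curve over any countable algebraically closed field of characteristic zero we obtain
\begin{equation}\label{eq:2}
X_F\cong\Xh\times\Sa^{\N}\quad\text{and}\quad\pi_1(X_F)\cong\Pi\; .
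\end{equation}
Thus $X_F$ sees neither the curve nor the ground field. This is special to dimension one. In higher dimensions $X_F$ determines $F$, as a consequence of the reconstruction theorem of Bogomolov and Tschinkel \cite{BT}, \cite{CP}.

Shafarevich's conjecture predicts that $G_{\Q(\mu)}$ is a free profinite group. We show that
\begin{equation}\label{eq:3}
X_{\Q(\mu)}\cong\Xh\quad\Longleftrightarrow\quad\text{Shafarevich's conjecture holds}\; .
\end{equation}
If it holds, then the dense subgroup found in \cite{KS} is the subgroup $\Pi$ of the free profinite group for a suitable choice of basis, and it carries no arithmetic information. We do not prove Shafarevich's conjecture. Without it we show that $X_{\Q(\mu)}$ is a retract of $\Xh$, we identify its solvable version, and we give algebraic extensions $F$ of $\Q(\mu)$ with $X_F\cong\Xh$.

The space $X_F$ depends only on the Galois module $\oF^\times$. Section \ref{sec:2} contains the main point, a uniqueness theorem for such modules over a free profinite group. The isomorphism of the groups and the isomorphism of the modules are constructed together. The closest earlier results are two theorems of Iwasawa. He characterized free profinite and prosolvable groups of countable rank by a back-and-forth argument \cite{I1}, which is the model for ours, and he proved that the multiplicative groups of large cyclotomic fields are free modulo torsion \cite{I2}. These results describe the group and the module separately, and say nothing about the action.

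In section \ref{sec:3} we write down the unique module. It consists of harmonic functions on a free group. The manifolds $M_{n,R}$ are quotients of Albanese tori of finite graphs, for which we refer to Kotani and Sunada \cite{KoS}. The applications to fields are in section \ref{sec:4}, which closes with the cases that our method does not reach.

\section{Kummer pairs and their uniqueness}\label{sec:2}

Throughout, $\Ch$ is either the class of all finite groups or the class of finite solvable groups. We write abstract modules additively and we identify $\mu$ with $\Q/\Z$.

A {\it Kummer pair} $(G,A)$ consists of a profinite group $G$ and a divisible discrete $G$-module $A$ whose torsion subgroup is identified with the trivial module $\mu$, such that $H^1(U,A)=0$ for all open subgroups $U$ of $G$. Isomorphisms of Kummer pairs are required to be the identity on $\mu$. For a prime $\ell$, multiplication by $\ell$ on $A$ gives the Kummer isomorphism
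\begin{equation}\label{eq:4}
A^U/\ell A^U\silo\Hom(U,\Z/\ell)\; .
\end{equation}
It is $G/U$-equivariant if $U$ is normal. Let $\Hom_\mu(A,S^1)$ be the compact space of characters of $A$ which restrict to $x\mapsto e^{2\pi ix}$ on $\mu$, and set
\[
X(G,A)=\Hom_\mu(A,S^1)/G\; .
\]
Isomorphic pairs have homeomorphic spaces. If $\Omega/F$ is a Galois extension in characteristic zero with $\mu\subset F$ and $\Omega^\times$ divisible, then $(\Gal(\Omega/F),\Omega^\times)$ is a Kummer pair by Hilbert's Theorem 90. The compact space of \cite{KS}, section 5, is by construction
\[
X_F=X(G_F,\oF^\times)\; .
\]

We call a Kummer pair {\it $\Ch$-free} if $G$ is a free pro-$\Ch$ group on a countably infinite basis converging to $1$, and if $A^U/\mu$ is a free abelian group for every open $U$. Then $A$ is countable by \eqref{eq:4}. We will use two properties of such a group $G$.

{\bf (A)} The cohomological dimension of $G$ is at most one, cf.\ \cite{RZ}, Chapter 7.

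{\bf (B)} If $Q_1\to Q$ is an epimorphism in $\Ch$, then every epimorphism $G\to Q$ lifts to an epimorphism $G\to Q_1$.

For {\bf (B)}, note that almost all basis elements map to $1$ in $Q$. Lift the images of the others arbitrarily, send finitely many of the remaining ones to generators of the kernel of $Q_1\to Q$, and send the rest to $1$.

A {\it lattice} is a discrete $G$-module $\Lambda$ which is free of finite rank as an abelian group. If $G$ acts on $\Lambda$ through the finite quotient $Q$, then $\lambda\mapsto\sum_{q\in Q}q\otimes q^{-1}\lambda$ is an equivariant embedding
\begin{equation}\label{eq:5}
i:\Lambda\hookrightarrow\Z[Q]\otimes\Lambda=\Z[Q]^r\; ,
\end{equation}
where $Q$ acts on the first factor only. The coefficient of $1\in Q$ is an additive retraction, so the cokernel is again a lattice. We will often use that a homomorphism from a lattice to a torsion-free abelian group is injective with torsion-free cokernel if and only if it is injective modulo every prime.

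\begin{prop}\label{t21}
Let $(G,A)$ be a Kummer pair with $\cd G\le1$. Let $B\subset B_1$ be discrete $G$-modules such that $\Lambda=B_1/B$ is a lattice. Then every equivariant homomorphism $\beta:B\to A$ extends to an equivariant homomorphism $B_1\to A$.
\end{prop}

\begin{proof}
Since $\Lambda$ is free abelian, $\beta$ has an additive extension $h_0$. The map $g\mapsto gh_0g^{-1}-h_0$ is a continuous cocycle with values in $\Hom(\Lambda,A)$. If it is the coboundary of $u$, then $h_0-u$ is equivariant. So it suffices to show that $H^1(G,\Hom(\Lambda,A))=0$.

Write $Q=G/N$ and let $\Lambda_1$ be the cokernel of \eqref{eq:5}. We have an exact sequence
\[
0\longrightarrow\Hom(\Lambda_1,A)\longrightarrow\Hom(\Z[Q]^r,A)\longrightarrow\Hom(\Lambda,A)\longrightarrow0\; .
\]
By Shapiro's lemma the first cohomology of the middle term is $H^1(N,A)^r=0$. The module $D=\Hom(\Lambda_1,A)$ is divisible, and $H^2(G,D[m])=0$ for all $m\ge1$. Hence multiplication by $m$ is injective on the torsion group $H^2(G,D)$ for all $m$, and $H^2(G,D)=0$. The assertion follows.
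\end{proof}

Now let $(G,A)$ be $\Ch$-free. A {\it frame} $(N,B)$ consists of an open normal subgroup $N$ of $G$ and a $G$-submodule $\mu\subset B\subset A^N$ such that $B/\mu$ is finitely generated and $A^N/B$ is torsion-free. In this case $A^N/B$ is free abelian, being the quotient of the free group $A^N/\mu$ by a finitely generated pure subgroup. The pair $(G,\mu)$ is a frame. If $\mu\subset C\subset A^N$ is any $G$-submodule with $C/\mu$ finitely generated, then its {\it saturation}
\[
\{a\in A^N\mid ma\in C\ \text{for some}\ m\ge1\}
\]
forms a frame together with $N$. This holds because subgroups of finite rank in a free abelian group are finitely generated.

The next result provides elements in general position at all primes at once. The way in which the bad primes are removed is familiar from proofs of Serre's splitting theorem for projective modules.

\begin{prop}\label{t22}
Let $(N,T)$ be a frame in a $\Ch$-free pair $(G,A)$, let $Q=G/N$ and $r\ge1$. There is an equivariant homomorphism $\psi:\Z[Q]^r\to A^N$ such that the induced map $\Z[Q]^r\to A^N/T$ is injective with torsion-free cokernel.
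\end{prop}

\begin{proof}
Equivariant homomorphisms $\Z[Q]^r\to A^N$ are the same as tuples $x\in(A^N)^r$. Call $x$ {\it good at $\ell$ over $T$} if the map
\[
\F_\ell[Q]^r\longrightarrow A^N/(T+\ell A^N)
\]
is injective. We have to find a tuple which is good at every prime.

First fix $\ell$. The image of $T$ in $A^N/\ell A^N$ has some finite dimension $d$. Set $s=r(d+1)$. By {\bf (B)} the projection $G\to Q$ lifts to an epimorphism onto $\F_\ell[Q]^s\rtimes Q$. Its restriction to $N$ is an equivariant surjection onto $\F_\ell[Q]^s$. The regular representation is self-dual, so by \eqref{eq:4} the module $A^N/\ell A^N$ contains a direct sum of $d+1$ copies of $\F_\ell[Q]^r$. One of these copies meets the image of $T$ trivially, and a lift of its basis is good at $\ell$.

Being good at $\ell$ depends only on $x$ modulo $\ell$. By the Chinese remainder theorem there are therefore tuples which are good at any prescribed finite set of primes. A tuple which is good at one prime embeds $\Z[Q]^r$ into the free abelian group $A^N/T$. The image has finite index in its saturation, so the tuple is good at all but finitely many primes. These remarks apply to any frame $(N,T)$.

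Choose $x$ good at $2$ over $T$, and let $S_1$ be the finite set of primes at which it is not good. Let $T_1$ be the saturation in $A^N$ of the submodule generated by $T$ and the entries of $x$. Choose $y$ good over $T_1$ at all primes of $S_1\cup\{2\}$, and let $S_2$ be the finite set of primes at which $y$ is not good over $T_1$. Then $S_1\cap S_2=\emptyset$. Set
\[
z=x+my\quad\text{where}\quad m=\prod_{\ell\in S_2}\ell\; .
\]
For $\ell\in S_2$ we have $z\equiv x$ modulo $\ell$ and $\ell\notin S_1$, so $z$ is good at $\ell$ over $T$. For $\ell\notin S_2$ we have $z\equiv my$ modulo $T_1$ and $m$ is a unit modulo $\ell$. Hence $z$ is good at $\ell$ over $T_1$, and a fortiori over $T$.
\end{proof}

Let $(G',A')$ be a second $\Ch$-free pair. An {\it isomorphism of frames}
\[
(\varphi,\beta):(N,B)\silo(N',B')
\]
consists of a group isomorphism $\varphi:G/N\to G'/N'$ and a $\varphi$-equivariant isomorphism $\beta:B\to B'$ which is the identity on $\mu$. An isomorphism $(\varphi_1,\beta_1):(N_1,B_1)\silo(N_1',B_1')$ {\it extends} $(\varphi,\beta)$ if $N_1\subset N$, $N_1'\subset N'$, $B\subset B_1$, and if $\varphi_1$ lifts $\varphi$ and $\beta_1|_B=\beta$.

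\begin{prop}\label{t23}
Let $(\varphi,\beta):(N,B)\silo(N',B')$ be an isomorphism of frames.\\
a) Let $N_1\subset N$ be open and normal in $G$, and let $B_1$ be the saturation of $B$ in $A^{N_1}$. Then $(\varphi,\beta)$ extends to an isomorphism of $(N_1,B_1)$ with a frame of $(G',A')$.\\
b) Let $(N,B_1)$ be a frame with $B\subset B_1$. Then $(\varphi,\beta)$ extends to an isomorphism of $(N,B_1)$ with a frame of $(G',A')$.
\end{prop}

\begin{proof}
a) Set $n=[N:N_1]$ and $\tB=\{a\in A\mid na\in B\}$. We claim that
\begin{equation}\label{eq:6}
B_1=\tB^{N_1}\; .
\end{equation}
The inclusion $\supset$ is clear. For $a\in B_1$ and $g\in N$, the element $ga-a$ is torsion because a multiple of $a$ lies in $B\subset A^N$. Thus $g\mapsto ga-a$ is a homomorphism $N/N_1\to\mu$, and it is killed by $n$. This means that $na\in A^N$. Since $A^N/B$ is torsion-free we get $na\in B$, which proves \eqref{eq:6}.

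The group $\tB/B$ is finite. Consider
\[
\Delta=\{(q,\alpha)\in G/N\times\Aut(\tB)\mid\alpha\ \text{restricts to the action of}\ q\ \text{on}\ B\}\; .
\]
The kernel of $\Delta\to G/N$ consists of the automorphisms $1+\delta$ with $\delta\in\Hom(\tB/B,\mu)$. We claim that the natural homomorphism $G\to\Delta$ is surjective. It suffices to show that $N$ maps onto $\Hom(\tB/B,\mu)$. If this failed, then by duality for finite abelian groups some $a\in\tB\setminus B$ would be fixed by $N$. This is impossible because $A^N/B$ is torsion-free.

Define $\tB'$ and $\Delta'$ in the same way, with the same $n$. Since $A'$ is divisible, $\beta$ extends to a homomorphism $\tilde\beta:\tB\to A'$, and the image lies in $\tB'$. Multiplication by $n$ identifies $\tB/\mu$ with $B/\mu$ and $\tB'/\mu$ with $B'/\mu$. Hence $\tilde\beta:\tB\to\tB'$ is bijective, and $(\varphi,\tilde\beta)$ induces an isomorphism $\Delta\cong\Delta'$.

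Let $N_2$ be the intersection of $N_1$ with the kernel of $G\to\Delta$. By {\bf (B)} the epimorphism $G'\to\Delta'\cong\Delta$ lifts to an epimorphism $\rho:G'\to G/N_2$. By construction
\[
\tilde\beta(\rho(g')b)=g'\tilde\beta(b)\quad\text{for}\ g'\in G',\ b\in\tB\; .
\]
Set $N_1'=\rho^{-1}(N_1/N_2)$. This is a subgroup of index $n$ in $N'$, and $\rho$ induces an isomorphism $\varphi_1:G/N_1\to G'/N_1'$ lifting $\varphi$. The map $\tilde\beta$ sends $\tB^{N_1}$ onto $(\tB')^{N_1'}$. By \eqref{eq:6}, applied in both pairs, these are the saturations of $B$ in $A^{N_1}$ and of $B'$ in $(A')^{N_1'}$. Thus $\varphi_1$ and the restriction of $\tilde\beta$ give the required extension.

b) We view $B_1$ as a module over $Q=G'/N'$ via $\varphi^{-1}$. The quotient $\Lambda=B_1/B$ is a lattice, which we may assume to be non-zero. By {\bf (A)} and Proposition \ref{t21}, $\beta$ extends to a $G'$-equivariant homomorphism $h:B_1\to A'$. Its image lies in $(A')^{N'}$. Let $T\supset B'$ be the saturation of $h(B_1)$ in $(A')^{N'}$. Choose $i:\Lambda\to\Z[Q]^r$ as in \eqref{eq:5}, and choose $\psi$ for the frame $(N',T)$ by Proposition \ref{t22}. Define
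\[
\beta_1:B_1\longrightarrow(A')^{N'}\; ,\quad\beta_1(b)=h(b)+\psi\big(i(b\bmod B)\big)\; .
\]
This map is equivariant and extends $\beta$. The composition
\[
\Lambda\xrightarrow{\;\beta_1\;}(A')^{N'}/B'\longrightarrow(A')^{N'}/T
\]
is induced by $\psi\circ i$, so it is injective modulo every prime. Therefore the first arrow is injective modulo every prime as well, and so it is injective with torsion-free cokernel. It follows that $\beta_1$ is injective and that $(N',\beta_1(B_1))$ is a frame.
\end{proof}

\begin{theorem}\label{t24}
Any two $\Ch$-free Kummer pairs are isomorphic. More precisely, every isomorphism between two of their frames extends to an isomorphism of the pairs.
\end{theorem}

\begin{proof}
The frames $(G,\mu)$ and $(G',\mu)$ are isomorphic, so the second assertion implies the first. Given an isomorphism of frames, Proposition \ref{t23} a) extends it to a frame whose group lies in any prescribed open normal subgroup of $G$. Given $a\in A$, we first arrange in this way that $a\in A^N$. Applying part b) to the saturation of $B+\Z[G]a$, we then extend the isomorphism to a frame which contains $a$. The same can be done for the inverse isomorphism.

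There are countably many open normal subgroups of $G$ and $G'$ and countably many elements of $A$ and $A'$. Treating them one after the other, we obtain a sequence of isomorphisms $(N_j,B_j)\silo(N_j',B_j')$, each extending the previous one, with
\[
G=\varprojlim_jG/N_j\; ,\quad G'=\varprojlim_jG'/N_j'\; ,\quad A=\bigcup_jB_j\; ,\quad A'=\bigcup_jB_j'\; .
\]
In the limit we get an isomorphism $(G,A)\silo(G',A')$.
\end{proof}

\section{Harmonic functions on free groups and the space $\Xh$}\label{sec:3}

Let $\Phi$ be the free group on $t_1,t_2,\ldots$ and let $\Phi_n$ be the subgroup generated by $t_1,\ldots,t_n$. Let $p_n:\Phi\to\Phi_n$ be the retraction which kills the remaining generators. We consider pairs $(n,R)$ where $n\ge1$ and $R$ is a normal subgroup of $\Phi_n$ with $\Phi_n/R\in\Ch$. They form a countable directed set, where $(n',R')\ge(n,R)$ means that $n'\ge n$ and $p_n(R')\subset R$. The group
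\[
G_\Ch=\varprojlim_{n,R}\Phi_n/R
\]
is the free pro-$\Ch$ group on the basis $(t_i)$ converging to $1$.

A function $f:\Phi_n\to\Q$ is {\it harmonic} if
\[
\sum_{i=1}^n\big(f(gt_i)+f(gt_i^{-1})-2f(g)\big)=0\quad\text{for all}\ g\in\Phi_n\; .
\]
For a subgroup $S$ of finite index in $\Phi_n$, let $\Hh_{n,S}$ be the space of harmonic functions $f$ such that for every $s\in S$ the {\it period}
\[
\per_f(s)=f(sg)-f(g)
\]
does not depend on $g$. The quotient of the Cayley tree of $\Phi_n$ by $S$ is a finite graph with fundamental group $S$. The differentials of the functions in $\Hh_{n,S}$ are exactly the rational $1$-cochains on this graph which are orthogonal to all coboundaries. Each cohomology class contains exactly one such cochain. Hence we have an exact sequence
\begin{equation}\label{eq:7}
0\longrightarrow\Q\longrightarrow\Hh_{n,S}\xrightarrow{\;\per\;}\Hom(S,\Q)\longrightarrow0\; .
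\end{equation}
We regard the elements of $\Hh_{n,S}$ as functions on $\Phi$ by composing with $p_n$. Then $\Hh_{n,R}\subset\Hh_{n',R'}$ for $(n',R')\ge(n,R)$, and we define
\[
\Hh_\Ch=\bigcup_{n,R}\Hh_{n,R}\quad\text{and}\quad A_\Ch=\Hh_\Ch/\Z\; .
\]
The group $A_\Ch$ is divisible, and its torsion subgroup is the group $\Q/\Z$ of constants.

The group $\Phi$ acts by $(\gamma f)(g)=f(\gamma^{-1}g)$. For $f\in\Hh_{n,R}$ and $r\in R$ we have $rf=f-\per_f(r)$. The periods of $f$ have a common denominator $m$, so the class of $f$ in $A_\Ch$ is fixed by $R'=R^m[R,R]$. Since $\Phi_n/R'$ lies in $\Ch$, it follows that $A_\Ch$ is a discrete $G_\Ch$-module.

\begin{prop}\label{t31}
The pair $(G_\Ch,A_\Ch)$ is a $\Ch$-free Kummer pair.
\end{prop}

\begin{proof}
Write $A=A_\Ch$. Let $U$ be an open subgroup of $G_\Ch$ and set $S_n=\Phi_n\cap U$. For all large $n$ we have $\Phi\cap U=p_n^{-1}(S_n)$, and this subgroup is dense in $U$. The class of $f\in\Hh_\Ch$ in $A/\mu=\Hh_\Ch/\Q$ is therefore fixed by $U$ if and only if $f\in\Hh_{n,S_n}$ for large $n$. Its class in $A$ is fixed if and only if in addition all periods are integers. By \eqref{eq:7} we find
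\begin{equation}\label{eq:8}
(A/\mu)^U=\varinjlim_n\Hom(S_n,\Q)\quad\text{and}\quad A^U/\mu=\varinjlim_n\Hom(S_n,\Z)\; .
\end{equation}
The surjection $p_n:S_{n+1}\to S_n$ is split by the inclusion. Hence each term of the second limit is a direct summand of the next one, and $A^U/\mu$ is free.

Since $A/\mu$ is a $\Q$-vector space we have an exact sequence
\[
(A/\mu)^U\longrightarrow\Hom(U,\Q/\Z)\longrightarrow H^1(U,A)\longrightarrow0\; .
\]
The first map sends $f$ to $-\per_f$ modulo $\Z$. A continuous character of $U$ comes from a homomorphism $S_n\to\Q/\Z$ for some large $n$, and this lifts to $\Q$ because $S_n$ is a free group. Thus the first map is surjective and $H^1(U,A)=0$.
\end{proof}

We now describe the space $\Xh_\Ch=X(G_\Ch,A_\Ch)$. Let $L_{n,R}\subset\Hh_{n,R}$ be the group of functions with integral periods on $R$. Then $A_\Ch$ is the union of the submodules $B_{n,R}=L_{n,R}/\Z$, and $B_{n,R}/\mu=\Hom(R,\Z)$. Let $E_{n,R}$ be the set of additive maps $L_{n,R}\to\R$ which are the identity on the constants $\Q$. It contains the base point $f\mapsto f(1)$, and it is an affine space under the real vector space $R/[R,R]\otimes\R$.

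The group $\Phi_n$ acts on $E_{n,R}$ by affine maps, and $r\in R$ acts as the translation by its class in $R/[R,R]$. Therefore the action factors over
\[
\Gamma_{n,R}=\Phi_n/[R,R]\; ,
\]
and it is proper and cocompact. The group $\Gamma_{n,R}$ is torsion-free by a theorem of Higman \cite{H}, so the action is free. Thus
\[
M_{n,R}=E_{n,R}/\Gamma_{n,R}
\]
is a closed flat manifold with fundamental group $\Gamma_{n,R}$. The map $e\mapsto\exp(2\pi ie)$ identifies the torus $E_{n,R}/R$ with $\Hom_\mu(B_{n,R},S^1)$. Hence $M_{n,R}$ is the quotient of $\Hom_\mu(B_{n,R},S^1)$ by $G_\Ch$. Quotients by a compact group commute with projective limits of compact spaces, and so
\[
\Xh_\Ch=\varprojlim_{n,R}M_{n,R}\; .
\]
For $(n',R')\ge(n,R)$ the restriction map $E_{n',R'}\to E_{n,R}$ is an affine surjection, equivariant for the epimorphism $\Gamma_{n',R'}\to\Gamma_{n,R}$. The transition maps are therefore submersions of closed manifolds, and hence fibrations. Choose a cofinal sequence of indices and apply the Milnor exact sequence for a tower of fibrations, \cite{BK}, IX.3.1. All $\varprojlim^1$-terms vanish, because the manifolds are aspherical and the maps on fundamental groups are surjective. This proves part a) of the following result.

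If $\Ch$ is the class of all finite groups we omit the index $\Ch$ and write $\hat\Phi=G_\Ch$. For the class of solvable groups we use the index $\sol$.

\begin{theorem}\label{t32}
a) The space $\Xh_\Ch=\varprojlim M_{n,R}$ is path-connected and its higher homotopy groups vanish. Its fundamental group is
\[
\Pi_\Ch=\varprojlim_{n,R}\Phi_n/[R,R]\; .
\]
b) We have $\pi_1^{\et}(\Xh)=\hat\Phi$, and the natural map $\Pi\to\hat\Phi$ is induced by the projections $\Phi_n/[R,R]\to\Phi_n/R$. For every connected finite covering $Y$ of $\Xh$ the group $H^1(Y,\Z)$ is free.\\
c) For any field $K$, the pro-algebraic fundamental group of $\Xh_\Ch$ over $K$ is the projective limit of the pro-algebraic completions $\Gamma_{n,R}^{\alg}$ over $K$.
\end{theorem}

\begin{proof}
b) The \'etale fundamental group commutes with projective limits of compact connected spaces, \cite{KS}, Proposition 2.11. Every finite quotient of $\Gamma_{n,R}$ is of the form $\Phi_n/R'$, so the limit of the profinite completions of the $\Gamma_{n,R}$ is $\hat\Phi$. Let $Y$ correspond to the open subgroup $U$, and let $S_n$ be as in the proof of Proposition \ref{t31}. Then $Y$ is the limit of the manifolds $E_{n,R}/S_n$ with $n$ large and $R\subset S_n$. Their fundamental groups $S_n/[R,R]$ have the same abelianization as $S_n$. By continuity of cohomology, $H^1(Y,\Z)$ is the free group $\varinjlim\Hom(S_n,\Z)$ of \eqref{eq:8}.

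c) By Deninger \cite{De}, Theorems 4.3 and 4.1, the pro-algebraic fundamental group commutes with projective limits of compact connected Hausdorff spaces, and for a connected manifold it is the pro-algebraic completion of $\pi_1$.
\end{proof}

\begin{rem}
Every virtually abelian quotient of $\Phi_n$ is a quotient of some $\Gamma_{n,R}$. Thus $\Pi$ is the free object on a countable set converging to $1$ among the projective limits of finitely generated virtually abelian groups.
\end{rem}

\section{Determination of $X_F$}\label{sec:4}

All fields in this section have characteristic zero and contain $\mu$. We recall from \cite{KS}, Theorem 1.5 and Remark 1.9, that $\pi_1^{\et}(X_F)=G_F$, that the covering belonging to a finite extension $E$ is $X_E$, and that $H^1(X_E,\Z)=E^\times/\mu$. We say that $F$ has {\it free multiplicative groups} if $E^\times/\mu$ is a free abelian group for every finite extension $E$ of $F$.

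\begin{theorem}\label{t41}
The following conditions on $F$ are equivalent:\\
a) $G_F$ is a free profinite group of countably infinite rank and $F$ has free multiplicative groups.\\
b) There is an isomorphism $G_F\cong\hat\Phi$ under which the Galois module $\oF^\times$ becomes isomorphic to the module $\Hh/\Z$ of harmonic functions, compatibly with $\mu$.\\
c) $X_F$ is homeomorphic to $\Xh$.\\
If they hold, then for a suitable base point the map $\pi_1(X_F)\to G_F$ is identified with $\Pi\to\hat\Phi$.
\end{theorem}

\begin{proof}
Condition a) says that $(G_F,\oF^\times)$ is a free Kummer pair. It implies b) by Theorem \ref{t24} and Proposition \ref{t31}. Condition b) implies c) by the definition of the spaces. Finally c) implies a) by Theorem \ref{t32} b) and the facts just recalled. The last assertion follows from Theorem \ref{t32} as well.
\end{proof}

We first apply the uniqueness theorem to function fields. Let $\Sa=\Hom(\Q,S^1)$.

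\begin{theorem}\label{t42}
Let $F$ be the function field of a curve over a countable algebraically closed field $k$. Then there is an isomorphism $G_F\cong\hat\Phi$ under which
\[
\oF^\times\cong\Hh/\Z\oplus\Q^{(\N)}\; ,
\]
with the trivial action on the second summand. We have $X_F\cong\Xh\times\Sa^{\N}$, and $\pi_1(X_F,x)\cong\Pi$ for every base point $x$. In particular the homeomorphism type of $X_F$ depends neither on the curve nor on $k$.
\end{theorem}

\begin{proof}
By Douady's theorem \cite{Do} the group $G_{k(t)}$ is free of countably infinite rank. Hence so is its open subgroup $G_F$.

Write $k^\times=\mu\times D$. Then $D$ is a $\Q$-vector space of countably infinite dimension. The group $V=\oF^\times/\mu$ is a $\Q$-vector space on which $G_F$ has finite orbits. Averaging gives an equivariant projection $V\to V^{G_F}$, which we compose with a linear retraction of $V^{G_F}$ onto $D$. We obtain an equivariant retraction $\oF^\times\to D$ whose kernel $A$ contains $\mu$. Thus $\oF^\times=A\times D$ as $G_F$-modules.

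As a direct summand of $\oF^\times$, the module $A$ is divisible and satisfies $H^1(U,A)=0$ for all open $U$. If $E$ is the fixed field of $U$, then $A^U/\mu\cong E^\times/k^\times$. This group is free because it embeds into the group of divisors of $E/k$. So $(G_F,A)$ is a free Kummer pair, and it is isomorphic to $(\hat\Phi,\Hh/\Z)$ by Theorem \ref{t24}. Since $G_F$ acts trivially on $D$ we get
\[
X_F=X(G_F,A)\times\Hom(D,S^1)\cong\Xh\times\Sa^{\N}\; .
\]
The fundamental group of $\Sa$ is trivial at every point and $\Xh$ is path-connected. This gives the assertion about $\pi_1$.
\end{proof}

For comparison we record what happens in higher dimensions. The substance of the following statement is the reconstruction theorem of Bogomolov and Tschinkel \cite{BT}, which we use in the form given by Cadoret and Pirutka \cite{CP}. A reconstruction from data modulo a single prime is given in the recent preprint \cite{O}. We do not need it.

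\begin{prop}\label{t43}
Let $F$ and $F'$ be finitely generated over algebraically closed fields $k$ and $k'$, and assume that $F/k$ has transcendence degree at least two. If $X_F$ and $X_{F'}$ are homeomorphic, then $F$ and $F'$ are isomorphic.
\end{prop}

\begin{proof}
The maximal divisible subgroup of $H^1(X_F,\Z)=F^\times/\mu$ is $k^\times/\mu$. Hence a homeomorphism gives isomorphisms $\tau:F^\times/k^\times\to(F')^\times/(k')^\times$ and $G_F\cong G_{F'}$. The class of $f\in F^\times$ is represented by the map $X_F\to S^1$, $\chi\mapsto\chi(f)$. The pullback of the $m$-fold covering of $S^1$ along this map is the covering given by the $m$-th roots of $f$. So the two isomorphisms are compatible with the Kummer maps to $\Hom(G_F,\Z/m)$ and $\Hom(G_{F'},\Z/m)$.

By \cite{CP}, Theorem 7, together with the Merkurjev--Suslin theorem, two elements of $F^\times$ are algebraically dependent over $k$ if and only if the cup product of their Kummer classes vanishes in $H^2(G_F,\Z/2^j)$ for all $j$. Thus $\tau$ preserves algebraic dependence, and $F'/k'$ has transcendence degree at least two as well. By \cite{CP}, Theorem 4, such an isomorphism $\tau$ or its composition with inversion is induced by an isomorphism of fields.
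\end{proof}

We turn to fields whose Galois group is only known to be projective.

\begin{theorem}\label{t44}
Let $F$ be a countable field with $\cd G_F\le1$ which has free multiplicative groups. Then $X_F$ is homeomorphic to a retract of $\Xh$.
\end{theorem}

\begin{proof}
We first enlarge $F$ by a standard construction, cf.\ \cite{FJ}, section 13.4. Let $F_0=F$ and let $F_{j+1}$ be the function field over $F_j(u_j)$ of a geometrically integral $F_j$-variety $V_j$, where $u_j$ is a new variable. We choose the $V_j$ in such a way that every geometrically integral variety over one of the fields $F_i$ occurs after base change. Then $F'=\bigcup F_j$ is a countable pseudo algebraically closed field which is regular over $F$. It is Hilbertian, since irreducible polynomials defined over $F_j$ remain irreducible over $F'$ when $u_j$ is substituted for the parameter. By the theorem of Fried and V\"olklein \cite{FV}, the group $G_{F'}$ is free of countably infinite rank.

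For a finitely generated regular extension $L/K$, the group $L^\times/K^\times$ is free, as it embeds into the divisors of a normal projective model. Every finite extension of $F'$ is the union of a tower of such extensions which begins with a finite extension of $F$. Hence $F'$ has free multiplicative groups, and $X_{F'}\cong\Xh$ by Theorem \ref{t41}. For the same reason $L^\times/\oF^\times$ is free for every finite extension $L$ of $F'\oF$.

Write $(G,A)$ and $(G',A')$ for the Kummer pairs of $F$ and $F'$, with $A\subset A'$. Let $N_0$ be the kernel of the surjection $G'\to G$. We construct a continuous homomorphic section $s:G\to G'$ and an additive retraction $r:A'\to A$ such that
\begin{equation}\label{eq:9}
r(s(g)b)=g\,r(b)\; .
\end{equation}
Then $\chi\mapsto\chi\circ r$ induces a continuous section of the restriction map $X_{F'}\to X_F$, and the theorem follows.

A {\it relative frame} $(N,B)$ consists of an open subgroup $N$ of $N_0$ which is normal in $G'$, and of a $G'$-submodule $A\subset B\subset(A')^N$ with $B/A$ finitely generated and $(A')^N/B$ torsion-free. Since $(A')^N/A$ is free, saturations give relative frames as in section \ref{sec:2}. A {\it splitting} of $(N,B)$ is a section $s:G\to G'/N$ together with a retraction $r:B\to A$ satisfying \eqref{eq:9}. The relative frame $(N_0,A)$ has the obvious splitting. By countability it suffices to extend a given splitting in the two situations of Proposition \ref{t23}.

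If $B$ is enlarged and $N$ is kept fixed, we view the modules as $G$-modules via $s$ and extend $r$ by Proposition \ref{t21}.

Now let $N$ be replaced by $N_1$ and $B$ by its saturation $B_1$ in $(A')^{N_1}$. Define $n$, $\tB\subset A'$ and $\Delta\subset G'/N\times\Aut(\tB)$ as in the proof of Proposition \ref{t23} a). The group $\tB/B$ is finite because $A$ is divisible, and the arguments given there show that $B_1=\tB^{N_1}$ and that $G'\to\Delta$ is surjective. Extend $r$ to an additive map $\tilde r:\tB\to A$. We claim that for each $g\in G$ there is a unique element $(s(g),\alpha)$ of $\Delta$ with $\tilde r\alpha=g\tilde r$. Indeed, let $(s(g),\alpha_0)$ be any element of $\Delta$ over $s(g)$. Then $\delta=g\tilde r\alpha_0^{-1}-\tilde r$ vanishes on $B$ and hence lies in $\Hom(\tB/B,\mu)$. As $\tilde r$ is the identity on $\mu$, the element $\alpha=(1+\delta)\alpha_0$ is the only solution.

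We obtain a homomorphism $G\to\Delta$, which is continuous since its graph is closed. Let $N_2$ be the intersection of $N_1$ with the kernel of $G'\to\Delta$. The group $G$ is projective, so $G\to\Delta$ lifts to $G'/N_2$. The resulting map $G\to G'/N_1$ and the restriction of $\tilde r$ to $B_1$ form a splitting of $(N_1,B_1)$ which extends the given one.
\end{proof}

Let $F^{\sol}$ be the maximal prosolvable extension of $F$. Its multiplicative group is divisible, and we set
\[
X_F^{\sol}=X\big(\Gal(F^{\sol}/F),(F^{\sol})^\times\big)\; .
\]
Restriction of characters gives a map $X_F\to X_F^{\sol}$.

\begin{cor}\label{t45}
Let $F$ be a finite extension of $\Q(\mu)$.\\
a) The space $X_F$ is homeomorphic to a retract of $\Xh$, and $\pi_1(X_F)$ is a retract of $\Pi$.\\
b) The Kummer pair $(\Gal(F^{\sol}/F),(F^{\sol})^\times)$ is isomorphic to $(G_{\sol},\Hh_{\sol}/\Z)$. In particular $X_F^{\sol}\cong\Xh_{\sol}$ and $\pi_1(X_F^{\sol})\cong\Pi_{\sol}$, independently of $F$.\\
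c) Shafarevich's conjecture holds if and only if $X_{\Q(\mu)}\cong\Xh$. In this case $X_F\cong\Xh$ for all $F$, and $\pi_1(X_F)\subset G_F$ is identified with $\Pi\subset\hat\Phi$.
\end{cor}

\begin{proof}
The field $F$ has free multiplicative groups by \cite{I2}, see also \cite{M}. By class field theory we have $\cd G_F\le1$, cf.\ \cite{S}, II.3.3. Hence a) follows from Theorem \ref{t44}. By Iwasawa \cite{I1}, see \cite{NSW}, Chapter IX, \S5, the group $\Gal(F^{\sol}/F)$ is free prosolvable of countably infinite rank. So b) follows from Theorems \ref{t24} and \ref{t32} for the class of solvable groups. Assertion c) follows from Theorem \ref{t41}, because open subgroups of $\hat\Phi$ are again free of countably infinite rank.
\end{proof}

\begin{exmp}
There are algebraic fields for which $X_F\cong\Xh$ holds without any conjecture. Let $K=\Q(\mu)$, which is Hilbertian, and let $F$ be the compositum of all Galois extensions of $K$ whose group is a symmetric group. By \cite{FJ}, Theorem 18.10.4, the field $F$ is pseudo algebraically closed and Hilbertian. Hence $G_F$ is free of countably infinite rank by \cite{FV}. We show that $F$ has free multiplicative groups.

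The group $\Gal(F/K)$ is a subdirect product of symmetric groups. Let $P$ be its intersection with the product of the alternating subgroups of degree at least $5$. The quotient by $P$ is prosolvable of exponent dividing $12$. Thus $P$ maps onto each of these alternating groups, and so it is a cartesian product of non-abelian finite simple groups. An open subgroup of $P$ contains almost all factors and has finite abelianization. It follows that the abelianization of any open subgroup of $\Gal(F/K)$ has finite exponent.

Let $E$ be finite over $F$ and let $W\subset E^\times/\mu$ be a subgroup of finite rank. Choose a finite extension $K_1$ of $K$ with $E=K_1F$ which contains a maximal independent subset of $W$. Let $m$ be the exponent of the abelianization of $\Gal(E/K_1)$. If $b$ represents an element of $W$, then a power of $b$ lies in $K_1$. Hence $K_1(b)/K_1$ is cyclic, and $b^m\in K_1$. Thus the $m$-th power map embeds $W$ into the free group $K_1^\times/\mu$, and $W$ is finitely generated. By Pontryagin's criterion the countable group $E^\times/\mu$ is free.

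Theorem \ref{t41} now gives $X_E\cong\Xh$ for all finite extensions $E$ of $F$. Since $F$ is normal over $\Q$, no proper finite extension of $F$ is isomorphic to $F$. So $X_F$ does not determine $F$ even among algebraic fields.
\end{exmp}

Two questions are left open by our method.

The proof of Theorem \ref{t24} uses countability. At the limit stages of a transfinite construction one loses the freeness of $A^N/B$, which is needed in Propositions \ref{t22} and \ref{t23}. I do not know whether the function fields of all curves over $\C$ have homeomorphic spaces.

For finite extensions $F$ and $F'$ of $\Q(\mu)$, can one show without Shafarevich's conjecture that $G_F\cong G_{F'}$ implies $X_F\cong X_{F'}$? Our argument changes the isomorphism of the Galois groups at every step, and for this it needs property {\bf (B)}.

\end{document}
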